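\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}

\begin{document}
\title[Almost Laws]{Groups in which a Law Almost Holds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} Theorems of Neumann type describe groups in which the commutator is close to being a law. We consider the same question for an arbitrary word $w$, of length $\ell$, and prove the following.

If $w$ fails on a proportion less than $(c\log|G|)^{-4\ell}$ of the tuples of a finite group $G$, then $w(G)$ is an abelian subgroup of $\Phi(G)$. Here $c$ is an absolute constant, and a negative power of $\log|G|$ is the right order of magnitude.

If $w$ is not a law in a sufficiently large finite group, then it fails on the whole of a product of large subsets. This is false for infinite groups, which answers Problem 15.1(b) of the Kourovka Notebook.
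\end{abstract}

\maketitle

\section{Introduction} Let $w=w(x_1,\dots,x_k)$ be a nontrivial group word. We denote by $w(G)$ the subgroup generated by the values of $w$ in a group $G$. If $G$ is finite, $\rho(G,w)$ stands for the proportion of $k$-tuples at which $w$ does not take the value $1$, and $\Phi(G)$ for the Frattini subgroup. Logarithms are to the base $2$.

B. H. Neumann proved that a group with conjugacy classes of bounded size has finite derived group \cite{bhn}. Dierings and Shumyatsky showed that a bound on the classes of commutators makes the second derived group finite \cite{dieshu}. Results of this kind underlie the description of groups in which a commutator law holds often. Often can be understood in the sense of probability, as in the theorems of P. M. Neumann \cite{pmn} and of Eberhard and Shumyatsky \cite{ebshu}. It can also be understood in the sense of Ramsey theory, as in B. H. Neumann's solution of a problem of Erd\H os \cite{bhn2}. The arguments rely on commutator identities. In this article we obtain results of both types that are valid for every word.

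By a theorem of Gustafson \cite{gus}, $\rho(G,[x,y])\geq3/8$ for every nonabelian finite group $G$. Dixon \cite{dix} asked whether there is a similar gap for other words. Gaps have been established for some particular words, among them the $2$-Engel and metabelian words \cite{djmn}; see \cite{puva} for recent work. Our main result is a gap theorem for all words and all finite groups.

\begin{theorem}\label{main} There is an absolute constant $c$ with the following property. Let $w$ be a word of length $\ell$ and $G$ a nontrivial finite group such that
$$\rho(G,w)<(c\log|G|)^{-4\ell}.$$
Then $w(G)$ is abelian and $w(G)\leq\Phi(G)$.
\end{theorem}

Thus $G$ satisfies the law $[w(x_1,\dots,x_k),w(y_1,\dots,y_k)]=1$, and if $\Phi(G)=1$ it satisfies $w=1$. For fixed $w$, the number of random tuples needed to detect that $w(G)$ is nonabelian is therefore polynomial in $\log|G|$. The threshold cannot be replaced by a positive constant depending on $w$, or even by $(\log|G|)^{-o(1)}$; see Proposition \ref{sharp}.

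Next, we turn to the combinatorial question. Following Longobardi, Maj and Rhemtulla \cite{lmr}, let $V(w)$ be the variety defined by $w$. Let $V(w^*)$ be the class of groups in which any $k$ infinite subsets $S_1,\dots,S_k$ contain elements $s_i\in S_i$ with $w(s_1,\dots,s_k)=1$. The class $V(w^\#)$ is defined in the same way, with the stronger requirement $\langle s_1,\dots,s_k\rangle\in V(w)$. For many words, and in several classes of groups, an infinite group in $V(w^*)$ is known to lie in $V(w)$ (see \cite{lmr,end}). We show that the finite form of this statement holds for every word.

\begin{theorem}\label{boxes} Let $w$ be a word in $k$ variables, $t$ a positive integer, and $G$ a finite group. Suppose that any $t$-element subsets $S_1,\dots,S_k$ of $G$ contain elements $s_i\in S_i$ with $w(s_1,\dots,s_k)=1$. Then either $w$ is a law in $G$ or the order of $G$ is $(w,t)$-bounded.
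\end{theorem}

Problem 15.1 of \cite{kou} asks whether, for some word $w$, there is an infinite group (a) in $V(w^\#)$ but not in $V(w)$, and (b) in $V(w^*)$ but not in $V(w^\#)$. The next theorem answers (b) in the affirmative. It also shows that finiteness is essential in Theorem \ref{boxes}.

\begin{theorem}\label{infinite} There exist a word $w(x,y)$ and an infinite simple group $G$ of finite exponent such that
\begin{enumerate}
\item $w$ is not a law in $G$;
\item for each $x\in G$ there are at most $20$ elements $y$ with $w(x,y)\neq1$;
\item $G$ has infinite subsets $S_1,S_2$ with $\langle s_1,s_2\rangle=G$ for all $s_i\in S_i$.
\end{enumerate}
\end{theorem}

These results fall short of a complete answer in three respects. We do not know whether $\rho(G,w)<(\log|G|)^{-C}$, for a suitable $C=C(w)$, forces $w(G)=1$ in all large finite groups. Theorem \ref{main} does not decide the problem of Larsen and Shalev \cite{lash}, whether a law holding with positive probability in a finitely generated residually finite group implies a genuine law. Part (a) of Problem 15.1 is also left open.

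Theorem \ref{main} rests on an uncertainty principle, Lemma \ref{uncertain}, which is a version for modules of finite length of an inequality of Meshulam \cite{mes} (see also \cite{ekl}). The observation that a gap yields a statement like Theorem \ref{boxes} through extremal hypergraph theory is not new. Both theorems use the classification of finite simple groups. The group in Theorem \ref{infinite} comes from Obraztsov's embedding theorem, and our contribution there is the choice of the word. We have not tried to optimize the exponent $4\ell$.

\section{Proofs}

Groups act on the right, $[x,y]=x^{-1}y^{-1}xy$, and longer commutators are left-normed. By the length of a module we mean its composition length over the ring of scalars. In particular, a finite abelian group $A$ has length at most $\log|A|$ over $\mathbb Z$. If $M$ and $N$ are modules of lengths $m$ and $n$ over a commutative ring, then $\operatorname{Hom}(M,N)$ and $M\otimes N$ have length at most $mn$. This follows by induction on the lengths from the case of simple modules.

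\begin{lemma}\label{uncertain} Let $R$ be a commutative ring and $M$ an $R$-module of length at most $s$, on which a finite group $H$ acts by $R$-automorphisms. Let $v\in M$, and let $\mu$ be an $R$-linear map defined on $M$. Suppose that the function $h\mapsto\mu(vh)$ is not constant on $H$. Then, for every $y$, the set $B=\{h\in H;\ \mu(vh)\neq y\}$ has at least $|H|/(s+1)$ elements.
\end{lemma}
\begin{proof} Let $D$ be the submodule generated by the elements $vh-v$ with $h\in H$. It is $H$-invariant because $(vh-v)g=(vhg-v)-(vg-v)$. Also $\mu(D)\neq0$ by hypothesis. Since $D$ has length at most $s$, it is generated by $vh_1-v,\dots,vh_r-v$ for some $h_1,\dots,h_r\in H$ with $r\leq s$. Put $h_0=1$.

For any $g\in H$ the elements $vh_ig-vh_0g$ generate $Dg=D$. Hence the values $\mu(vh_ig)$, where $0\leq i\leq r$, are not all equal. So $h_ig\in B$ for some $i$. Thus $H$ is the union of the sets $h_0^{-1}B,\dots,h_r^{-1}B$.
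\end{proof}

From now on we write
$$w=x_{i_1}^{\epsilon_1}\cdots x_{i_\ell}^{\epsilon_\ell},\qquad\epsilon_j=\pm1.$$

\begin{proposition}\label{linear} Let $R$ be a commutative ring, and let a finite group $G$ act by $R$-automorphisms on an $R$-module $A$ of length $d$. If $w(G)$ acts nontrivially on $A$, then $\rho(G,w)\geq1/(d^{2\ell}+1)$.
\end{proposition}
\begin{proof} Let $E=\operatorname{End}_R(A)$, and write $\bar g\in E$ for the action of $g\in G$. The tensor product $M$ of $\ell$ copies of $E$ has length at most $d^{2\ell}$. Let a tuple $\mathbf g=(g_1,\dots,g_k)\in G^k$ act on the $j$th factor by
$$e\mapsto e\,\bar g_{i_j}\quad\text{if }\epsilon_j=1,\qquad e\mapsto\bar g_{i_j}^{-1}e\quad\text{if }\epsilon_j=-1.$$
Both formulas define right actions, so $H=G^k$ acts on $M$. Put $v=1\otimes\dots\otimes1$ and let $\mu:M\to E$ be the multiplication map. Then $\mu(v\mathbf g)=\overline{w(\mathbf g)}$. This function takes the value $1$ at the trivial tuple and, by hypothesis, it is not constant. Now apply Lemma \ref{uncertain} with $y=1$.
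\end{proof}

In particular, a finite linear group of degree $d$ over any field either satisfies $w=1$ or has $\rho(G,w)\geq1/(d^{2\ell}+1)$. To treat an arbitrary finite group we need modules of small length. The next lemma is a well-known consequence of the classification.

\begin{lemma}\label{simple} There is a constant $c_0$ such that, for every nonabelian finite simple group $S$, the group $\operatorname{Aut}S$ acts faithfully on an elementary abelian group of rank at most $c_0\log|S|$.
\end{lemma}
\begin{proof} Finitely many groups can be ignored. If $S$ is alternating of degree $n>6$, we use the natural permutation module of the symmetric group over $\mathbb F_2$.

Let $S$ be of Lie type over $\mathbb F_q$ in characteristic $p$, and let $b$ be the dimension of the corresponding adjoint algebraic group. Then $b\log q=O(\log|S|)$. The inner, diagonal and field automorphisms generate a subgroup of index at most $6$ in $\operatorname{Aut}S$ (see \cite[Section 2.5]{gls}). This subgroup acts semilinearly on the Lie algebra, of dimension $b$ over a field of order at most $q^3$, and $S$ acts nontrivially. Regard the Lie algebra as an $\mathbb F_p$-module and induce it to $\operatorname{Aut}S$. The induced module has dimension at most $18b\log_pq$. It is faithful because $S$ is the unique minimal normal subgroup of $\operatorname{Aut}S$.
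\end{proof}

\begin{lemma}\label{module} There is a constant $c_1$ with the following property. Let $N$ be a normal subgroup of a finite group $G$, and suppose that $N$ is nonabelian or $N\not\leq\Phi(G)$. Then $G$ acts on a finite abelian group $A$ of length at most $c_1(\log|G|)^2$ in such a way that $N$ acts nontrivially.
\end{lemma}
\begin{proof} Put $m=\log|G|$, so that $m\geq1$.

Suppose first that $N$ is not nilpotent. The Fitting subgroup is the intersection of the centralizers of the chief factors, so $N$ acts nontrivially on some chief factor $K$ of $G$. If $K$ is abelian, take $A=K$. Otherwise $K\cong S^r$ with $S$ nonabelian simple, and $G/C_G(K)$ embeds in $\operatorname{Aut}S\wr\operatorname{Sym}(r)$. By Lemma \ref{simple} this wreath product acts faithfully on an elementary abelian group of rank at most $c_0r\log|S|\leq c_0m$.

Suppose next that $N$ is nilpotent and nonabelian. Then $P=N/\gamma_3(N)$ has class exactly $2$. Let $I$ be the augmentation ideal of $\mathbb ZP$, and let $G$ act on $A=I/I^3$ by conjugation. We have $I/I^2\cong P/P'$, and $I^2/I^3$ is an image of $(I/I^2)\otimes(I/I^2)$. Hence $A$ is finite of length at most $m+m^2$. Recall that the third integral dimension subgroup $P\cap(1+I^3)$ equals $\gamma_3(P)$ (see \cite{passi}), which is trivial. Therefore, if $x,y\in P$ do not commute,
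$$(x-1)^y-(x-1)=x([x,y]-1)\notin I^3.$$
Thus $N$ acts nontrivially on $A$.

Finally, suppose that $N$ is abelian and is not contained in a maximal subgroup $H$ of $G$. Then $G=HN$ and $H\cap N$ is normal in $G$. The quotient $G/(H\cap N)$ is a semidirect product $\bar H\ltimes B$, where $B=N/(H\cap N)\neq1$. Write $B$ additively and let $e$ be its exponent. The semidirect product acts on $A=B\oplus\mathbb Z/e\mathbb Z$ by
$$(a,n)\cdot hb=(a^h+nb,\,n)\qquad(h\in\bar H,\ b\in B).$$
Here $B$ acts nontrivially, and $A$ has length at most $2m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Suppose that $w(G)$ is nonabelian or is not contained in $\Phi(G)$. Apply Lemma \ref{module} with $N=w(G)$, and then Proposition \ref{linear} with $R=\mathbb Z$. We may assume that $c_1\geq1$, and we obtain
$$\rho(G,w)^{-1}\leq c_1^{2\ell}(\log|G|)^{4\ell}+1\leq(2c_1\log|G|)^{4\ell}.$$
Hence the theorem holds with $c=2c_1$.
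\end{proof}

We now show that the threshold has the right order of magnitude. The construction is in the spirit of Kleiman's examples of soluble groups with prescribed word values \cite{kle}.

\begin{proposition}\label{sharp} Let $w=[y,x_1^4,x_2^4,x_3^4]$. There are arbitrarily large finite $2$-groups $G$ such that $w(G)$ is nonabelian and $\rho(G,w)=O((\log|G|)^{-1/12})$.
\end{proposition}
\begin{proof} Let $T$ be an elementary abelian $2$-group of order $n\geq2$, written additively, and fix $0\neq s\in T$. Let $E$ be the extraspecial group of order $2^{n+1}$, with centre $\langle z\rangle$, generated by involutions $e_r$ ($r\in T$) such that $[e_r,e_{r'}]=z$ if $r+r'=s$ and $[e_r,e_{r'}]=1$ otherwise. The group $T$ acts on $E$ by translating indices. Put $Q=E\rtimes T$.

Identify $E/\langle z\rangle$ with the space of functions $f:T\to\mathbb F_2$. Squaring in $E$ gives a $T$-invariant quadratic form $q$ on this space, with polar form $\beta(f,f')=\sum_rf(r)f'(r+s)$. Let $x=et$, where $t\in T$ and $e\in E$ has image $f$. Then $x^2=ee^t$, so $x^4=z^\delta$ with
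$$\delta=q(f+f^t)=\beta(f,f^t)=\sum_{r\in T}f(r)f(r+s+t).$$
If $t\neq s$, the terms of the sum cancel in pairs. If $t=s$, then $\delta=\sum_rf(r)$. Hence $x^4=z$ for a proportion $1/(2n)$ of the elements of $Q$, and $x^4=1$ for all the others.

Let $J$ be the augmentation ideal of $\mathbb F_2E$ and $M=\mathbb F_2E/J^3$. This is a $Q$-module of dimension at most $1+n+n^2$, with $E$ acting by right multiplication and $T$ by automorphisms. By Jennings' theorem (see \cite{passi}), $E\cap(1+J^3)=\gamma_3(E)(E')^2E^4=1$. So $z$ acts nontrivially on $M$. Let $Q^3$ act factorwise on $V=M\otimes M\otimes M$, and denote the three copies of $z$ by $z_1,z_2,z_3$. Then $V(z_1-1)(z_2-1)(z_3-1)\neq0$.

Let $H$ be the set $V\times V\times(V\otimes V)$ with the multiplication
$$(a,b,u)(a',b',u')=(a+a',\,b+b',\,u+u'+a\otimes b').$$
This is a group of class $2$, on which $Q^3$ acts coordinatewise. Put $G=H\rtimes Q^3$. Since $\dim V=O(n^6)$, we have $\log|G|=O(n^{12})$.

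If $x_1^4,x_2^4,x_3^4$ all lie in $H$, then $w(y,x_1,x_2,x_3)\in\gamma_3(H)=1$. Therefore $\rho(G,w)\leq9/(2n)$. On the other hand, choose $x_i\in Q^3$ with $x_i^4=z_i$, and $a\in V$ with $b=a(z_1-1)(z_2-1)(z_3-1)\neq0$. Taking $y=(a,0,0)$ and $y=(0,a,0)$, we obtain the $w$-values $(b,0,0)$ and $(0,b,0)$. These do not commute.
\end{proof}

For the proof of Theorem \ref{boxes} we use the following form of the usual collection of letters. Given $\mathbf g=(g_1,\dots,g_k)\in G^k$, there are elements $u_1,\dots,u_\ell\in G$, depending only on $w$ and $\mathbf g$, such that for all $\mathbf a=(a_1,\dots,a_k)\in G^k$
\begin{equation}\label{collect}
w(\mathbf g\mathbf a)=w(\mathbf g)\,\theta(\mathbf a),\qquad\text{where }\ \theta(\mathbf a)=\prod_{j=1}^\ell\bigl(a_{i_j}^{u_j}\bigr)^{\epsilon_j}.
\end{equation}

\begin{lemma}\label{classtwo} Let $A$ be a normal subgroup of nilpotency class at most $2$ in a finite group $G$, and suppose that $w(\mathbf g)\neq1$. Then $w(\mathbf g\mathbf a)\neq1$ for at least a quarter of the tuples $\mathbf a\in A^k$.
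\end{lemma}
\begin{proof} Put $f(\mathbf a)=w(\mathbf g\mathbf a)$. If $w(\mathbf g)\notin A$, then $f$ never takes the value $1$. So assume that $f$ maps $A^k$ to $A$. Modulo $A'$ the map $\theta$ in \eqref{collect} is a homomorphism. Hence, if $f$ is not identically trivial modulo $A'$, it is nontrivial on at least half of $A^k$.

We may now assume that $f$ and $\theta$ take their values in $A'\leq Z(A)$. Collecting in \eqref{collect} gives
$$\theta(\mathbf a\mathbf b)=\theta(\mathbf a)\theta(\mathbf b)\beta(\mathbf a,\mathbf b).$$
Here $\beta$ is a fixed product of commutators $[a_{i_j}^{u_j},b_{i_r}^{u_r}]^{\pm1}$, so it is multiplicative in each argument. If $\beta$ is trivial, then $\theta$ is a homomorphism, and again $f$ is nontrivial on at least half of $A^k$. Otherwise choose $\mathbf a,\mathbf b$ with $\beta(\mathbf a,\mathbf b)\neq1$. For every $\mathbf x\in A^k$,
$$f(\mathbf x\mathbf a\mathbf b)f(\mathbf x\mathbf a)^{-1}f(\mathbf x\mathbf b)^{-1}f(\mathbf x)=\beta(\mathbf a,\mathbf b)\neq1.$$
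So $f$ is nontrivial at one of these four points, and the lemma follows.
\end{proof}

We also need a theorem of Erd\H os \cite{erd}. Given $k$ and $t$, there are $\eta>0$ and $n_0$ such that the following holds. If $X_1,\dots,X_k$ are sets of size $n\geq n_0$, then every subset of $X_1\times\dots\times X_k$ of density at least $n^{-\eta}$ contains a product of $t$-element sets.

\begin{proof}[Proof of Theorem \ref{boxes}] In this proof bounded means $(w,t)$-bounded. Assume that $w(\mathbf g)\neq1$ for some $\mathbf g\in G^k$. By hypothesis, the set of tuples at which $w$ is nontrivial contains no product of $t$-element sets. If $W=w(G)$ is nonabelian, then Theorem \ref{main} and the theorem of Erd\H os show that $|G|$ is bounded. So assume that $W$ is abelian.

Let $F$ be the Fitting subgroup of $G$. By Thompson's theorem on critical subgroups \cite[Theorem 5.3.11]{gor}, applied to the Sylow subgroups of $F$, there is a characteristic subgroup $A$ of $F$ of class at most $2$ with $C_F(A)\leq A$. Lemma \ref{classtwo} and the theorem of Erd\H os, applied to the cosets $g_1A,\dots,g_kA$, show that $|A|$ is bounded. Hence $|F|$ is bounded.

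Let $E$ be the product of the components of $G$, that is, of the subnormal quasisimple subgroups. Recall that distinct components commute, that $Z(E)\leq F$, and that $C_G(FE)\leq FE$. It is therefore enough to bound $|E|$. If $L$ is a component, then $L\cap W\leq Z(L)$, so the simple group $L/Z(L)$ satisfies the law $w=1$. A nontrivial law holds in only finitely many nonabelian finite simple groups, by \cite{jon} and the classification. Since $Z(L)\leq F$, the order of $L$ is bounded. It remains to bound the number of components.

Let $\theta$ and $u_1,\dots,u_\ell$ be as in \eqref{collect}. For $\mathbf a\in E^k$ we have $\theta(\mathbf a)\in W\cap E\leq Z(E)$. To a component $L$ attach the set of components $\Gamma(L)=\{L^{u_1},\dots,L^{u_\ell}\}$. There are at most $\ell^2$ components $L'$ for which $\Gamma(L')$ meets $\Gamma(L)$. Suppose that $G$ has at least $\ell^2kt|F|$ components. Then we can select $kt|F|$ of them for which the sets $\Gamma(L)$ are pairwise disjoint. If the entries of $\mathbf a$ and of $\mathbf b$ lie in the products of two disjoint families of selected components, then all factors of $\theta(\mathbf a)$ commute with all factors of $\theta(\mathbf b)$. Consequently,
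\begin{equation}\label{additive}
\theta(\mathbf a\mathbf b)=\theta(\mathbf a)\theta(\mathbf b).
\end{equation}

Divide the selected components into families $\mathcal F_{ij}$ of size $|F|$, where $1\leq i\leq k$ and $1\leq j\leq t$. For each $L\in\mathcal F_{ij}$ let $\mathbf a_L$ be a tuple whose $i$th entry is a noncentral element of $L$ and whose other entries are trivial. The $|F|$ elements $\theta(\mathbf a_L)$, $L\in\mathcal F_{ij}$, lie in the abelian group $Z(E)$ of order at most $|F|$. So some nonempty subproduct of them is trivial. Let $b_{ij}$ be the $i$th entry of the corresponding product of the tuples $\mathbf a_L$.

For fixed $i$ the elements $b_{i1},\dots,b_{it}$ are distinct, since their images in $E/Z(E)$ have disjoint nonempty supports. By \eqref{collect} and \eqref{additive},
$$w(g_1b_{1j_1},\dots,g_kb_{kj_k})=w(\mathbf g)\neq1$$
for all $j_1,\dots,j_k$. This contradicts the hypothesis. Thus $G$ has fewer than $\ell^2kt|F|$ components, as required.
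\end{proof}

The last proof uses the following case of Obraztsov's embedding theorem \cite[Theorem 35.1]{ols}. Let $G_1$ and $G_2$ be nontrivial finite groups of odd order, and let $n$ be a sufficiently large odd integer. Then there is an infinite simple group $G$ containing $G_1$ and $G_2$ such that
\begin{enumerate}
\item[(i)] if $1\neq x\in G_i$ and $y\in G\setminus G_i$, then $\langle x,y\rangle=G$;
\item[(ii)] every proper subgroup of $G$ is cyclic of order dividing $n$, or is contained in a conjugate of $G_1$ or $G_2$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{infinite}] Take for $n$ a large prime, for $G_1$ the Frobenius group of order $21$, and for $G_2$ the cyclic group of order $n$. Let $G$ be as above. By (ii), every nontrivial element of $G$ has order $3$, $7$ or $n$. By (i), distinct conjugates of $G_1$ intersect trivially. Put $m=7n$ and
$$w(x,y)=[x^m,y^m,(xy)^m].$$
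Note that $g^m\neq1$ if and only if $g$ has order $3$.

Let $x\in G_1$ have order $3$, and let $y\neq x$ be a conjugate of $x$ in $G_1$. Then $xy$ has order $3$, and $[x^m,y^m]$ has order $7$. In $G_1$ no element of order $3$ commutes with an element of order $7$. So $w(x,y)\neq1$, which proves (1).

Conversely, let $x,y\in G$ and $w(x,y)\neq1$. Then $x$, $y$ and $xy$ all have order $3$, and $x,y$ do not commute. The group $\langle a,b\mid a^3,b^3,(ab)^3\rangle$ is the Euclidean triangle group $\mathbb Z^2\rtimes C_3$, which is metabelian. Hence $\langle x,y\rangle$ is a proper nonabelian subgroup of $G$. By (ii) it lies in a conjugate of $G_1$. Since $x$ belongs to only one such conjugate, there are at most $20$ possibilities for $y$. This proves (2).

Finally, the infinite simple group $G$ has no proper subgroup of finite index, so $G_1$ has infinitely many conjugates. Choose one nontrivial element in each of them, and divide the chosen elements into two infinite sets $S_1$ and $S_2$. Property (i) gives (3).

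By (2) the group $G$ belongs to $V(w^*)$. By (1) and (3) it does not belong to $V(w^\#)$.
\end{proof}

\end{document}
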